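\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\End}{\mathcal{E}\mathit{nd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ot}{\otimes}

\title{\bf Homotopy Invariance from the Mapping Cylinder}
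\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Markl's theorem that algebras over a cofibrant
resolution of an operad, together with their strongly homotopy maps, are
homotopy invariant. A chain map has a strongly homotopy structure exactly
when its ordinary mapping cylinder is an algebra containing the source and
the target as subalgebras. All of Markl's `moves' are read off from this
cylinder. The only tool is lifting along surjective homology isomorphisms.

\medskip\noindent
{\bf Classification:} 55U35, 55U15, 18M70

\medskip\noindent
{\bf Plan of the paper:}
\begin{tabular}[t]{l}
\ref{intro}. Introduction\\
\ref{resolutions}. Colored operads and resolutions\\
\ref{strict}. Restrictions and extensions\\
\ref{cylinder}. Structures on the mapping cylinder\\
\ref{moves}. Proofs of the moves\\
\ref{appendix}. Appendix (the lifting lemma)
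\end{tabular}
\end{abstract}

\section{Introduction}
\label{intro}

An associative product on a chain complex need not survive when the complex
is replaced by a homotopy equivalent one. It does survive as an
$A_\infty$-structure in the sense of Stasheff~\cite{stasheff}, as
Kadeishvili~\cite{kadeishvili} showed for the passage to homology. In
topology, Boardman and Vogt~\cite{BV} listed the properties that a homotopy
invariant structure should have. Markl~\cite{markl} carried their list over
to chain complexes and proved it for algebras over an arbitrary cofibrant
resolution $\cR$ of an operad~$\cP$.

In his setting, a {\em strongly homotopy (sh) $\cP$-algebra\/} is an
$\cR$-algebra, and an sh morphism is an algebra over a cofibrant resolution
of the two-colored operad for homomorphisms of $\cP$-algebras. We call a
chain map between two given $\cR$-algebras an {\em sh map\/} if it underlies
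an sh morphism between them (Definition~\ref{shmap}). For
$A_\infty$-algebras, the sh maps are the linear parts $f_1$ of
$A_\infty$-morphisms $(f_1,f_2,\ldots)$. The homotopy invariance theorem
of~\cite{markl} consists of the following {\em moves\/}.

\begin{theorem}[Markl]
\label{main}
Let $\cR\to\cP$ be any cofibrant resolution.
\begin{itemize}
\item[{\bf (M1)}] If $V$ is an $\cR$-algebra and $f:V\to W$ is a chain
homotopy equivalence, then $f$ is an sh map for some $\cR$-algebra structure
on $W$.
\item[{\bf (M1$'$)}] If $W$ is an $\cR$-algebra and $f:V\to W$ is a chain
homotopy equivalence, then $f$ is an sh map for some $\cR$-algebra structure
on $V$.
\item[{\bf (M2)}] A chain map homotopic to an sh map is an sh map.
\item[{\bf (M3)}] A chain homotopy inverse of an sh map is an sh map.
\item[{\bf (M4)}] A chain map homotopic to a composite $f_n\cdots f_1$ of sh
maps is an sh map.
\item[{\bf (S)}] If $\cP$ is augmented, then in {\bf (M1)} it is enough that
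$f$ have a left chain homotopy inverse.
\end{itemize}
In {\bf (M2)}--{\bf (M4)} all the algebra structures are kept fixed.
\end{theorem}

Our proof takes place on the mapping cylinder $M=V\oplus\up V\oplus W$ of
$f$. Call a chain map $f:V\to W$ of $\cR$-algebras {\em cylindrical\/} if
$M$ has an $\cR$-algebra structure for which both inclusions
$V\to M\leftarrow W$ are strict homomorphisms. Along with
Theorem~\ref{main} we obtain:

\begin{theorem}
\label{criterion}
A chain map of $\cR$-algebras is an sh map if and only if it is cylindrical.
\end{theorem}

\noindent
{\bf Why does the cylinder help?}
A chain map $M\to X$ consists of chain maps $a:V\to X$ and $b:W\to X$ and a
homotopy $a\sim bf$. We show that sh maps restrict to subalgebras, and that
they extend from subalgebras which are deformation retracts. So if $f$ is
cylindrical, the property of being sh passes through $M$ from $b$ to $a$,
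and also from $a$ to $b$ when $f$ is a homotopy equivalence. Each of
{\bf (M1)}--{\bf (M4)} corresponds to a choice of $a$ and $b$.

\medskip\noindent
{\bf Comparison with earlier proofs.}
Markl starts from a criterion for extending homotopy diagrams
\cite[Theorem~27]{markl}, which he calls his main theorem. That criterion is
a single application of the lifting lemma. We reproduce it as
Proposition~\ref{extension}, with no claim to shorten it, and we do not use
it. The work in~\cite{markl} lies in reaching the moves, and this is what we
simplify. It requires there a resolution of the operad for isomorphisms and
the results of~\cite{ideal} about it, bigraded minimal models (including the
one from~\cite{diagrams}), a K\"unneth theorem for free products of operads,
a separate computation for a non-augmented free product, and a lemma on
gluing actions. None of these occurs below.

Later proofs are of two kinds. The first kind assumes that $\cR$ is a cobar
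construction and works with coderivations. Examples are Berglund's
perturbation lemma~\cite{berglund} and Petersen's short inductive
proof~\cite{petersen} of {\bf (M1)} and {\bf (M1$'$)}; see
also~\cite{bifibrations} for {\bf (M2)}. To get Theorem~\ref{main} in this
way one must still show that the two-colored operad for $\infty$-morphisms is
a resolution, which is done by a spectral sequence in~\cite{HLV}, and then
pass to an arbitrary $\cR$.

The second kind uses model categories, and is closer to ours. Following
Rezk~\cite{rezk}, Berger and Moerdijk \cite[Theorem~3.5]{BM} transfer a
structure by lifting to the endomorphism operad of a map. For a general weak
equivalence they obtain two homotopic structures on an intermediate object.
Fresse~\cite{fresse} turns such a homotopy into a zig-zag of strict maps,
using the endomorphisms of a path object diagram. Hoffbeck, Leray and
Vallette~\cite{HLV} combine this with a model structure on two-colored
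properads to describe $\infty$-morphisms over cobar constructions by zig-zags.
Theorem~\ref{criterion} is a statement of the same type. We borrow from these
authors the device of lifting to the endomorphisms of a diagram. From
Yalin~\cite{yalin1,yalin2} we borrow the idea of doing so for formal twisted
sums of colors, an operadic form of the twisted complexes of~\cite{BK}.

What we add is that one can work with both ends of the cylinder of $f$ at
once, and that all the moves then follow by strict lifting. The proof needs
no model structure, no homotopies between operad morphisms and no explicit
resolution, and it never computes the homology of a free product of operads.
Unlike perturbation theory, it gives no formulas.

\medskip\noindent
{\bf Conventions.}
As in~\cite{markl}, the ground field $\bk$ has characteristic zero, and
operads are symmetric dg-operads, possibly colored, with operations of arity
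$n\geq1$ only. We do not need the further assumptions of~\cite{markl} that
$\cP$ has zero differential and $\cP(1)\cong\bk$. Suspension is denoted by
$\up$ and chain homotopy by $\sim$.

\section{Colored operads and resolutions}
\label{resolutions}

We write $\cO(c_1,\ldots,c_n;c)$ for the complex of operations of $\cO$ with
input colors $c_1,\ldots,c_n$ and output color $c$. The free operad on a
collection $E$ is $\Gamma(E)$, the coproduct is $*$, and the initial operad
is $\mathbf 1$.

A {\em trivial fibration\/} is a surjective homology isomorphism, that is, a
surjection with acyclic kernel. A {\em cofibration\/} is an inclusion of
dg-operads $\cS\to(\cS*\Gamma(E),\partial)$, where $E=\bigoplus_k E_k$ is a
sum over a well-ordered set and $\partial E_k\subset\cS*\Gamma(E_{<k})$. An
operad $\cS$ is {\em cofibrant\/} if $\mathbf 1\to\cS$ is a cofibration. A
{\em cofibrant resolution\/} is a trivial fibration with cofibrant source.
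(A homology isomorphism to an operad with zero differential is automatically
surjective.) The following standard lemma is proved in the Appendix.

\begin{lemma}
\label{lift}
{\rm (i)} Let $\iota:\cS\to\cS'$ be a cofibration and $p:\cX\to\cY$ a trivial
fibration. If $F:\cS\to\cX$ and $G:\cS'\to\cY$ satisfy $pF=G\iota$, then
there is $H:\cS'\to\cX$ with $H\iota=F$ and $pH=G$.

{\rm (ii)} Every morphism of operads is a cofibration followed by a trivial
fibration.
\end{lemma}

For a one-colored operad $\cO$, let $\cO^{\to}$ be the operad with colors
$v,w$ given by
\[
\cO^{\to}(c_1,\ldots,c_n;c):=
\begin{cases}
\cO(n)&\text{if $c=w$ or $c_1=\cdots=c_n=c=v$,}\\
0&\text{otherwise,}
\end{cases}
\]
with the compositions of $\cO$, cf.~\cite[Section~1]{BM2}. Its algebras are
homomorphisms $V\to W$ of $\cO$-algebras, the map being the action of
$u:=1\in\cO^{\to}(v;w)$. In~\cite{markl}, $\cP^{\to}$ is called
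$\cP_{\bullet\to\bullet}$ and is presented by the relations
$up_v=p_wu^{\ot n}$, $p\in\cP(n)$. These relations move every $u$ to the
inputs, which gives the description above.

From now on we fix a cofibrant resolution $\cR\to\cP$ and put
\[
\cA:=\cR_v*\cR_w*\Gamma(u).
\]
Here $\cR_c$ is a copy of $\cR$ in color $c$, with elements $x_c$ for
$x\in\cR$, and $u$ is a cycle of degree $0$ with input $v$ and output $w$. An
action $\cA\to\End_{V,W}$ is a pair of $\cR$-algebras together with a chain
map $V\to W$. By Lemma~\ref{lift}(ii), the evident morphism
$\cA\to\cR^{\to}\to\cP^{\to}$ factors as a cofibration followed by a trivial
fibration,
\begin{equation}
\label{Q}
\cA\longrightarrow\cQ\stackrel{\alpha}{\longrightarrow}\cP^{\to}.
\end{equation}
In particular, $\cQ$ is a cofibrant resolution of $\cP^{\to}$.

\begin{definition}
\label{shmap}
A chain map $f:V\to W$ of $\cR$-algebras is an {\em sh map\/} if the
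corresponding action $\cA\to\End_{V,W}$ extends to $\cQ$.
\end{definition}

\begin{remark}
The choice of $\cQ$ does not matter. Let $\cQ'\to\cP^{\to}$ be any cofibrant
resolution, with a morphism $\cA\to\cQ'$ over $\cP^{\to}$ that specifies the
source, target and underlying map of a $\cQ'$-algebra. Let $\cB$ be a free
product of some of the three factors of $\cA$ such that $\cB\to\cQ'$ is a
cofibration. Lemma~\ref{lift}(i) gives morphisms $\cQ\to\cQ'$ under $\cA$ and
$\cQ'\to\cQ$ under $\cB$. Thus a $\cQ'$-action yields a $\cQ$-action with the
same $V$, $W$ and $f$, and a $\cQ$-action yields a $\cQ'$-action with the same
restriction to $\cB$. With $\cB=\cA$, this shows that all
factorizations~(\ref{Q}) define the same sh maps. With $\cB=\cR_v*\Gamma(u)$
or $\cB=\Gamma(u)$, it converts our statements into the forms used
in~\cite[Section~5]{markl}.
\end{remark}

We end the section with Markl's extension criterion and his proof of it.
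Theorem~27 of~\cite{markl} is the case where $\phi$ is the canonical map
$\cP_{(S,\underline D)}\to\cP_{\underline S}$ attached to a diagram $S$ and a
subdiagram $D$.

\begin{proposition}
\label{extension}
Let $\phi:\cP_1\to\cP_2$ be a morphism of operads with zero differentials,
let $\alpha_k:\cR_k\to\cP_k$, $k=1,2$, be cofibrant resolutions, and let
$\iota:\cR_1\to\cR_2$ be a cofibration with $\alpha_2\iota=\phi\alpha_1$.
Then $\iota$ has a left inverse if and only if $\phi$ has one.
\end{proposition}

\begin{proof}
If $\psi\phi=1$, apply Lemma~\ref{lift}(i) with $p=\alpha_1$, $F=1$ and
$G=\psi\alpha_2$. For the converse, take homology, which turns $\iota$ into
$\phi$.
\end{proof}

\section{Restrictions and extensions}
\label{strict}

\begin{lemma}
\label{restrict}
Let $U,V,X$ be $\cR$-algebras, $s:U\to V$ a strict homomorphism and
$g:V\to X$ a chain map.
\begin{itemize}
\item[\rm (i)] The identity of $V$ is an sh map.
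\item[\rm (ii)] If $g$ is an sh map, so is $gs$.
\item[\rm (iii)] If $s$ is an injective homotopy equivalence and $gs$ is an
sh map, so is $g$.
\end{itemize}
\end{lemma}

\begin{proof}
Lift $\alpha$ along the trivial fibration $\cR^{\to}\to\cP^{\to}$ to a
morphism $\cQ\to\cR^{\to}$ under $\cA$. The identity of $V$ is an
$\cR^{\to}$-algebra, so (i) follows.

Precomposition with $s$ does not act on operations with output in $V$, so we
first replace these by $\cR$. For an operad $\cO$ under $\cA$, put
\[
\cO^\flat(c_1,\ldots,c_n;w):=\cO(c_1,\ldots,c_n;w),\qquad
\cO^\flat(c_1,\ldots,c_n;v):=\cR^{\to}(c_1,\ldots,c_n;v).
\]
This is an operad: elements of $\cR$ are composed with each other in $\cR$,
and are inserted into operations with output $w$ through $\cR_v\to\cO$. We
get a factorization $\cA\to\cO^\flat\to\cO$, natural in $\cO$. Each nonzero
component of $\cQ^\flat\to\cP^{\to}$ is a component of $\alpha$ or of
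$\cR\to\cP$, so this morphism is a trivial fibration. Lifting $\alpha$ gives
$\cQ\to\cQ^\flat$ under $\cA$. Consequently, $g$ is an sh map if and only if
there is a morphism $\cQ\to\End_{V,X}^{\,\flat}$ under $\cA$.

Since $s$ is strict, there is a morphism of operads
\[
s^*:\End_{V,X}^{\,\flat}\longrightarrow\End_{U,X}^{\,\flat}
\]
which is the identity on $\cR$ and precomposes each operation with output $X$
with $s$ in all its $V$-inputs. It is a morphism under $\cA$, where $u$ acts
by $g$ on the left and by $gs$ on the right. This proves (ii). In case (iii),
the complex $V$ is the direct sum of $s(U)$ and a contractible complex. Hence
$s^*$ is a trivial fibration, and a morphism $\cQ\to\End_{U,X}^{\,\flat}$
under $\cA$ lifts to $\End_{V,X}^{\,\flat}$ under $\cA$.
\end{proof}

\section{Structures on the mapping cylinder}
\label{cylinder}

The mapping cylinder of a chain map $f:V\to W$ is
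\[
M:=V\oplus\up V\oplus W,\qquad
\partial(\up y):=y-f(y)-\up\partial y\quad(y\in V),
\]
with $V$ and $W$ as subcomplexes. Let $i:V\to M$ and $j:W\to M$ be the
inclusions, and let $r:=(f,0,1):M\to W$. Let $h:M\to M$ send $y\in V$ to
$\up y$ and vanish on the other two summands. Then $i,j,r$ are chain maps and
\begin{equation}
\label{identities}
ri=f,\qquad rj=1,\qquad 1-jr=\partial(h).
\end{equation}
So $j$ and $r$ are always homotopy equivalences, and $i$ is one if $f$ is.
We now give two sources of cylindrical maps.

\begin{proposition}
\label{transfer}
Let $f:V\to W$ be a chain homotopy equivalence, and let one of $V,W$ be an
$\cR$-algebra. Then the other has an $\cR$-algebra structure for which $f$ is
cylindrical.
\end{proposition}

\begin{proof}
Let $\cE\subset\End_M$ be the suboperad of operations $M^{\ot n}\to M$ that
map $V^{\ot n}$ to $V$ and $W^{\ot n}$ to $W$. As $n\geq1$, these two tensor
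powers are different summands of the graded space $M^{\ot n}$. Therefore the
restriction $\cE\to\End_V$ is onto, and its kernel $K$ fits into exact
sequences
\[
0\to K(n)\to\Hom(M^{\ot n}/V^{\ot n},M)\to\Hom(W^{\ot n},M/W)\to0 .
\]
The complexes $M^{\ot n}/V^{\ot n}$ and $M/W$ are contractible, because $i$
and $j$ are homotopy equivalences. So $K$ is acyclic, and any action
$\cR\to\End_V$ lifts to $\cE$. The lift makes $M$ an $\cR$-algebra in which
$W$ and the given algebra $V$ are subalgebras. The same argument applies with
$V$ and $W$ interchanged.
\end{proof}

The second source is an action of $\cQ$. To use it, we describe operations on
$M$ as matrices of operations on $V$ and $W$.

Let $\cO$ be an operad under $\cA$. Adjoin to it a third color, the formal
sum $m=v\oplus\up v\oplus w$, and call the result $\cO^+$. Explicitly, put
$L^v_v=L^w_w=L^m_w:=\bk$, $L^m_v:=\bk\oplus\up\bk$, $L^v_w=L^w_v:=0$, and
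\[
\cO^+(a_1,\ldots,a_n;a):=\bigoplus_{c,c_1,\ldots,c_n\in\{v,w\}}
\Hom(L^{a_1}_{c_1}\ot\cdots\ot L^{a_n}_{c_n},L^a_c)\ot\cO(c_1,\ldots,c_n;c).
\]
Composition is matrix multiplication: it is performed in each tensor factor,
with Koszul signs, and is zero when the colors of $\cO$ do not match. Let
$\delta\in\cO^+(m;m)$ be the matrix of degree $-1$ with the entry $1$ from
$\up v$ to $v$, the entry $-u$ from $\up v$ to $w$, and no other entries.
Since $\partial_\cO\delta=0$ and $\delta\delta=0$, the derivation
\begin{equation}
\label{twist}
\partial t:=\partial_\cO t+\delta t-(-1)^{|t|}\sum_k t\circ_k\delta
\end{equation}
squares to zero. (Here $\delta$ is attached only to inputs and outputs of
color $m$.) We take it as the differential of $\cO^+$.

The construction is functorial and leaves the colors $v,w$ unchanged, and
$\End_{V,W}^{\,+}=\End_{V,W,M}$. The matrices of $i,j,r,h$, with $u$ in place
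of $f$, make sense in every $\cO^+$. The first three are cycles,
and~(\ref{identities}) still holds.

\begin{proposition}
\label{shcyl}
Every sh map $f:V\to W$ is cylindrical.
\end{proposition}

\begin{proof}
Write $\alpha$ also for the induced morphism $\cQ^+\to(\cP^{\to})^+$. Let
$\cT(n)$ be the space of pairs $(x,t)\in\cR(n)\times\cQ^+(m,\ldots,m;m)$ such
that
\begin{equation}
\label{T}
t\,i^{\ot n}=i\,x_v,\qquad t\,j^{\ot n}=j\,x_w,\qquad
\alpha(r\,t)=\alpha(x_w\,r^{\ot n}).
\end{equation}
Each condition says that a unary cycle intertwines $t$ and $x$, so $\cT$ is a
one-colored dg-operad under componentwise operations. We claim that the
projection $\cT\to\cR$ is a trivial fibration. Granting this, it has a section
by Lemma~\ref{lift}(i). An sh structure $\cQ\to\End_{V,W}$ on $f$ induces
$\cQ^+\to\End_{V,W,M}$, through which $t$ acts on $M$. The composite
$\cR\to\cT\to\End_M$ makes $M$ an $\cR$-algebra, and the first two equations
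of~(\ref{T}) say that $i$ and $j$ are strict.

To prove the claim, split the matrix $t$ into its columns $t_\omega$, indexed
by the words $\omega$ of length $n$ in the letters $v,\up v,w$. Up to a shift
of degree, $t_\omega$ is an arbitrary element of $\cQ^+(\bar\omega;m)$, where
$\bar\omega$ is $\omega$ with the arrows erased. The first two conditions
of~(\ref{T}) prescribe the columns $v\cdots v$ and $w\cdots w$. The third
prescribes the image of each column under
\[
\pi_\omega:\ \cQ^+(\bar\omega;m)\stackrel{r}{\longrightarrow}
\cQ(\bar\omega;w)\stackrel{\alpha}{\longrightarrow}\cP^{\to}(\bar\omega;w).
\]
Both arrows are surjective homology isomorphisms, the first
by~(\ref{identities}). So $\Ker\pi_\omega$ is acyclic.

{\em The projection is onto.} Given $x$, let $t$ be the matrix
$j\,x_w\,r^{\ot n}$ with its column $v\cdots v$ replaced by $i\,x_v$. The
first two conditions hold, and so does the third in every unchanged column,
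because $rj=1$. In the changed column the third condition reads
$\alpha(u\,x_v)=\alpha(x_w\,u^{\ot n})$, which is true in $\cP^{\to}$.

{\em Its kernel is acyclic.} As a graded space, the kernel is the direct sum
of the shifted spaces $\Ker\pi_\omega$ over all words $\omega$ other than
$v\cdots v$ and $w\cdots w$. The first two terms of~(\ref{twist}) act on each
column as the differential of $\cQ^+(\bar\omega;m)$, up to the sign of the
shift. The last term takes a column to columns with one more arrow. Hence the
summands with at least $q$ arrows form a subcomplex $F_q$, and $F_q/F_{q+1}$
is a direct sum of shifts of the acyclic complexes $\Ker\pi_\omega$. Since
$F_{n+1}=0$, the kernel $F_0$ is acyclic.
\end{proof}

\section{Proofs of the moves}
\label{moves}

\begin{proposition}
\label{triangle}
Let $f:V\to W$ be cylindrical, let $X$ be an $\cR$-algebra, and let
$a:V\to X$ and $b:W\to X$ be chain maps with $a\sim bf$. If $b$ is an sh map,
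so is $a$. The converse holds if $f$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Write $a-bf=\partial\eta+\eta\partial$. The formulas $\gamma i=a$,
$\gamma j=b$ and $\gamma(\up y)=\eta(y)$ define a chain map $\gamma:M\to X$.
Give $M$ an $\cR$-algebra structure for which $i$ and $j$ are strict.
Lemma~\ref{restrict}, applied to $j$ and then to $i$, gives
\[
b\text{ is sh}\iff\gamma\text{ is sh}\ \Longrightarrow\ a\text{ is sh}.
\]
If $f$ is a homotopy equivalence, so is $i$, and Lemma~\ref{restrict}(iii)
reverses the last implication.
\end{proof}

Recall from Lemma~\ref{restrict}(i) that identities are sh maps.

\begin{proof}[Proof of Theorem~\ref{criterion}]
A cylindrical map $f$ is sh by Proposition~\ref{triangle} with
$(a,b)=(f,1_W)$. The converse is Proposition~\ref{shcyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Moves {\bf (M1)} and {\bf (M1$'$)} follow from Proposition~\ref{transfer},
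since cylindrical maps are sh. For the next three moves we use
Proposition~\ref{triangle}, which by Proposition~\ref{shcyl} applies to every
sh map $f:V\to W$.

\smallskip\noindent
{\bf (M2)} If $g\sim f$, take $(a,b)=(g,1_W)$.

\smallskip\noindent
{\bf (M3)} If $g$ is a homotopy inverse of $f$, take $(a,b)=(1_V,g)$ and use
the converse part.

\smallskip\noindent
{\bf (M4)} The case $n=1$ is {\bf (M2)}. If $n>1$ and $g\sim f_n\cdots f_1$,
then $f_n\cdots f_2$ is sh by induction. Take $f=f_1$ and
$(a,b)=(g,f_n\cdots f_2)$.

\smallskip\noindent
{\bf (S)} Let $V$ be an $\cR$-algebra and $f:V\to W$ a chain map with
$1_V\sim gf$. As above, the homotopy gives a chain map $\gamma:M\to V$ with
$\gamma i=1_V$. So $M=V\oplus\Ker\gamma$ as a complex. Let $\cR$ act on
$\Ker\gamma$ through the augmentation $\cR\to\cP\to\mathbf 1$, and give $M$
the product structure. Then $i$ is strict, as there are no operations of
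arity zero. By {\bf (M1)}, $r:M\to W$ is an sh map for some structure on $W$.
By Lemma~\ref{restrict}(ii), so is $f=ri$.
\end{proof}

\section{Appendix (the lifting lemma)}
\label{appendix}

The following is the usual argument by attaching cells,
cf.~\cite{hinich,markl}.

\begin{proof}[Proof of Lemma~\ref{lift}]
For a morphism $p:\cX\to\cY$, let $Z_p$ be the collection of pairs
$(z,y)\in\cX\times\cY$ with $\partial z=0$ and $pz=\partial y$, graded by
$|y|=|z|+1$. We first check that $p$ is a trivial fibration if and only if
\begin{equation}
\label{onto}
(\partial,p):\cX\longrightarrow Z_p\quad\text{is onto.}
\end{equation}
Let $p$ be a trivial fibration and $(z,y)\in Z_p$. Choose $x$ with $px=y$. The
cycle $z-\partial x$ lies in $\Ker p$, so it equals $\partial x'$ with
$x'\in\Ker p$, and $x+x'$ maps to $(z,y)$. Conversely, assume~(\ref{onto}).
The pairs $(z,0)$ show that $\Ker p$ is acyclic. For $y\in\cY$, the pair
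$(0,\partial y)$ gives a cycle $z$ with $pz=\partial y$, and then the pair
$(z,y)$ shows that $y$ is in the image of $p$.

(i) Choose a linear section $\sigma$ of~(\ref{onto}) that preserves degrees
and colors, and make it equivariant by averaging over the symmetric groups.
Write $\cS'=\cS*\Gamma(E)$ and put $H:=F$ on $\cS$. Once $H$ is defined on
$\cS*\Gamma(E_{<k})$, put $H(e):=\sigma(H\partial e,Ge)$ for $e\in E_k$. Then
$\partial He=H\partial e$ and $pHe=Ge$, so the induction continues.

(ii) Starting from the given morphism $p_0:\cX_0\to\cY$, define
\[
\cX_{k+1}:=\cX_k*\Gamma(Z_{p_k}),\qquad
\partial(z,y):=z,\qquad p_{k+1}(z,y):=y .
\]
Then $\cX_0\to\cX:=\bigcup_k\cX_k$ is a cofibration. The induced morphism
$p:\cX\to\cY$ satisfies~(\ref{onto}), because each element of $Z_p$ lies in
some $Z_{p_k}$ and is therefore the image of a generator of $\cX_{k+1}$.
\end{proof}

\end{document}
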